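# Sample Size Calculations for Optimizing Just-in-Time Adaptive Interventions under Arbitrary Delayed Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Micro-randomized trials are usually sized to detect a proximal effect, but their purpose is to help choose a just-in-time adaptive intervention. In this paper we determine how many participants are needed to choose a nearly best intervention from a given class when treatments may have arbitrary delayed effects. No Markov assumption or outcome model is used. For every finite class of deterministic or stochastic interventions, one explicit capacity gives the sample size, up to the logarithm of the size of the class and a constant factor in the accuracy. The lower bound holds for all trials, including those run by reinforcement learning algorithms. The upper bound comes from a design that never looks at the outcomes. For deterministic rules the capacity is a count of treatment sequences, and randomization probabilities fixed in the protocol suffice. For logistic rules with $d$ parameters and $T$ decision times, the sample size is of order $T^{d/2}$, whereas a constant randomization probability requires exponentially many participants. For general stochastic classes, logarithmically many successive cohorts suffice, and nearly that many can be necessary. We also quantify the gain when delayed effects wash out.

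**Keywords:** micro-randomized trial, sample size calculation, just-in-time adaptive intervention, minimax design, mHealth

## 1. Introduction

A just-in-time adaptive intervention (JITAI) uses a person's current context to decide, many times a day, whether to deliver a treatment. Liao *et al.* [1] proposed the micro-randomized trial as a first experimental step in building such interventions, and showed how to size it to detect a proximal effect. Later formulae cover other responses and treatments; see [2] for a recent example. The closing paragraph of [1] names the further goal, which is to use the trial to construct the JITAI itself.

The obstacle is that treatments have delayed effects. A message that prompts a walk now may also add to habituation or burden, so the proximal effect does not tell us which JITAI is best. One response is to assume that the recorded context is a Markov state [3]. Without this assumption, Wolf *et al.* [4] give efficient estimators for logistic JITAIs under a given design. They note that the weights become unstable when there are many decision times. Sample size methods for estimating an optimal regime exist for trials with few stages [5]. For $T$ decision times, the classical distribution-free guarantee grows as $2^T$ [6]. These results leave open how a micro-randomized trial should randomize in order to choose a JITAI, and how large it must be.

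This paper answers both questions. We associate with a class $\Pi$ of JITAIs a capacity $M(\varepsilon)$, defined through the inverse probability weights. Our main result, Theorem 1, is that the number of participants needed to choose a JITAI within $\varepsilon$ of the best is
$$N\approx M(\varepsilon)/\varepsilon ,$$
up to a factor $\log|\Pi|$ and a constant rescaling of $\varepsilon$. We then evaluate this quantity for the usual classes. For deterministic decision rules we also remove the dependence on $|\Pi|$.

The closest results come from reinforcement learning. Jia *et al.* [7] characterize policy learning in Markov decision processes with a simulator. They show that their measure, the spanning capacity, is insufficient without one. Li *et al.* [8] determine the order of the logarithm of the worst sample size over all classes of a given spanning capacity. Both papers treat deterministic policies in Markov environments. Our bounds hold class by class, allow stochastic policies, and concern the model with no Markov assumption.

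For convex families of models, the decision-estimation coefficient [9, 10] bounds the sample size from both sides, up to an estimation factor, by an abstract optimization over all models. Parts (a) and (b) of Theorem 1 may be read as an explicit solution of that problem for micro-randomized trials. The results on nonconvex families, on the number of cohorts, and on removing $|\Pi|$ go beyond that theory. Other borrowed ideas are credited where they are used.

We use the HeartSteps study of [1] for illustration. It offers activity suggestions five times a day for 42 days, so $T=210$, and it randomizes with probability $0.4$. Section 2 describes the trial and Section 3 defines the value of a JITAI. Section 4 gives the confidence intervals and the design, and Section 5 the sample size formulae. Section 6 treats particular classes and designs, and Section 7 is a discussion. Proofs are in the Appendix.

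## 2. Micro-Randomized Trial

A participant's data are
$$X_1,A_1,X_2,A_2,\dots,X_T,A_T,Y .$$
The context $X_t$ holds what was observed since the previous decision time, including availability and any proximal response. It lies in a finite set, whose size enters none of our bounds directly. The treatment is $A_t\in\{0,1\}$. The outcome $Y\in[0,1]$ may be an end-of-study measurement or an average of proximal responses. We call $\tau=(x_1,a_1,\dots,x_T,a_T)$ a *trajectory* and write $h_t=(x_1,a_1,\dots,x_t)$.

A *strategy* $b$ gives treatment probabilities $b(a_t\mid h_t)$, with $A_t=0$ whenever the participant is unavailable. A *context law* $P$ gives the conditional distribution of each context given the past. Put
$$b(\tau)=\prod_{t=1}^T b(a_t\mid h_t),\qquad P(\tau)=\prod_{t=1}^T P(x_t\mid h_{t-1},a_{t-1}).$$
Under strategy $b$ the trajectory $\tau$ has probability $P(\tau)b(\tau)$. We write $P_b$ and $E_b$ for probabilities and expectations under this law.

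The vectors $b(\cdot)$ form a compact convex set. Drawing a strategy at random and following it throughout amounts to using the average vector. The same is true of context laws, where averaging corresponds to pooling subpopulations.

A *population* consists of a context law and a conditional law of $Y$ given $\tau$. The latter is unrestricted. The context law is known to lie in a family $\mathcal P$. Compact convex examples are the family of all laws, the laws in which treatment does not affect context, and a single known law. The Markov laws are a nonconvex example.

A *trial* enrolls $N$ independent participants from the population. Each treatment may depend on all data collected so far from all participants, and participants may be followed concurrently. This includes constant randomization probabilities as well as algorithms that pool data in real time.

## 3. Value of an Intervention

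A JITAI is a strategy $\pi$ that one might deploy. It may be stochastic and may depend on the whole history. Under consistency and sequential randomization, its mean potential outcome is given by the formula of Robins [11],
$$V(\pi)=\sum_\tau P(\tau)\pi(\tau)E[Y\mid\tau].$$
All delayed effects of treatment, on contexts, availability and outcome, are included in $V(\pi)$.

Let $\Pi$ be a class of candidate JITAIs, finite unless stated otherwise. At its end a trial reports a strategy $\hat\pi$. The trial *succeeds* if, for every population with $P\in\mathcal P$,
$$\Pr\Big\{V(\hat\pi)\ge\max_{\pi\in\Pi}V(\pi)-\varepsilon\Big\}\ge1-\delta .$$
Let $N^*=N^*(\varepsilon,\delta)$ be the smallest size of a successful trial. Our designs report a member of $\Pi$. Except in Section 6.4, our lower bounds allow any strategy to be reported. Throughout, $0<\varepsilon<1$ and $0<\delta\le1/4$, and $c,C$ denote positive absolute constants.

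## 4. Confidence Intervals and Randomization

If a participant follows $b$, the weight for evaluating $\pi$ is $w=\pi(\tau)/b(\tau)$. For $M>0$ define the *coverage deficit*
$$\varphi_M(\pi,b,P)=E_\pi\Big[\frac{w}{w+M}\Big]=\sum_{\tau:\pi(\tau)>0}P(\tau)\frac{\pi(\tau)^2}{\pi(\tau)+Mb(\tau)} .\tag{1}$$
This is a smoothed version of the probability that $\pi$ produces a trajectory with weight above $M$. It is continuous, convex in $b$, linear in $P$ and nonincreasing in $M$.

Suppose participant $i$ follows a strategy $b_i$ chosen from the records of participants $1,\dots,i-1$. Let $w_i(\pi)=\pi(\tau_i)/b_i(\tau_i)$ and
$$L(\pi)=\frac MN\sum_{i=1}^N\log\Big(1+\frac{w_i(\pi)Y_i}{M}\Big),\qquad U(\pi)=1-\frac MN\sum_{i=1}^N\log\Big(1+\frac{w_i(\pi)(1-Y_i)}{M}\Big).$$
These are logarithmically smoothed estimators [12]. Obtaining an upper limit from $1-Y$ is also a known device [13]. With $\lambda=(M/N)\log(3|\Pi|/\delta)$, our interval for $V(\pi)$ is
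$$[\,L(\pi)-\lambda,\ U(\pi)+\lambda\,].\tag{2}$$

To make all of these intervals short, the design keeps a probability distribution on $\Pi$,
$$\mu_i(\pi)\ \propto\ \prod_{j<i}\Big(1+\frac{w_j(\pi)}{M}\Big)^{-1}.\tag{3}$$
A JITAI loses probability whenever an earlier participant's trajectory was informative about it. The outcomes $Y_j$ play no part. We consider two ways of turning $\mu_i$ into a strategy.

- **Minimax design.** Let $b_i$ minimize $\max_{P\in\mathcal P}\sum_\pi\mu_i(\pi)\varphi_M(\pi,b,P)$ over $b$.
- **Mixture design.** Draw a JITAI from $\mu_i$ and give it to participant $i$. The weights are computed with $b_i=\sum_\pi\mu_i(\pi)\pi$.

Combining exponential weights with an optimized exploration step follows [14]. Covering a class by a mixture of its members is familiar from contextual bandits [15].

**Proposition 1.** *For any choice of the $b_i$, the intervals (2) simultaneously cover the values with probability at least $1-2\delta/3$. Suppose in addition that*
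$$\sum_\pi\mu_i(\pi)\varphi_M(\pi,b_i,P)\le\frac\varepsilon2\ \text{ for all } i,\qquad N\ge\frac{6M}{\varepsilon}\log\frac{3|\Pi|}{\delta}.\tag{4}$$
*Then, with probability at least $1-\delta$, all intervals cover and have length at most $\varepsilon$. On this event a maximizer of $L$ is within $\varepsilon$ of the best JITAI in $\Pi$.*

In particular, suppose that one strategy $b$ satisfies $\pi(\tau)\le Wb(\tau)$ for all $\pi$ and $\tau$. Taking $b_i=b$ and $M=2W/\varepsilon$ shows that the following sample size suffices:
$$N=\Big\lceil\frac{12\,W}{\varepsilon^2}\log\frac{3|\Pi|}{\delta}\Big\rceil .\tag{5}$$

## 5. Sample Size Formulae

Define the *capacity* of $\Pi$ by
$$M_P(\varepsilon)=\min\Big\{M>0:\ \min_b\max_{\pi\in\Pi}\varphi_M(\pi,b,P)\le\varepsilon\Big\},\qquad M(\varepsilon)=\sup_{P\in\mathcal P}M_P(\varepsilon).\tag{6}$$
It depends on $\Pi$ and $\mathcal P$ only. Roughly, it is the smallest cap on the weights under which one strategy covers all but a fraction $\varepsilon$ of every candidate's trajectories.

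**Theorem 1.** *Let $\Pi$ be any finite class of JITAIs.*

*(a) If $\varepsilon<1/8$ and $M(8\varepsilon)>1/\varepsilon$, then*
$$N^*\ \ge\ \frac38\cdot\frac{M(8\varepsilon)}{\varepsilon}\,\log\frac1{4\delta}.$$
*This remains true if the context law is disclosed before the trial.*

*(b) If $\mathcal P$ is compact and convex, the minimax design gives*
$$N^*\ \le\ \Big\lceil 6\cdot\frac{M(\varepsilon/2)}{\varepsilon}\,\log\frac{3|\Pi|}{\delta}\Big\rceil .$$

*(c) For an arbitrary family $\mathcal P$, the mixture design gives*
$$N^*\ \le\ \Big\lceil 24\cdot\frac{M(\varepsilon/4)}{\varepsilon^2}\,\log\frac{3|\Pi|}{\delta}\Big\rceil .$$

The condition on $M(8\varepsilon)$ in (a) excludes only easy problems. When it fails, (b) reaches accuracy $16\varepsilon$ with $O(\varepsilon^{-2}\log(|\Pi|/\delta))$ participants.

Up to the stated factors, the theorem has three consequences.

1. Choosing one good JITAI costs as much as estimating the values of all of them.
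2. Adapting the randomization to the outcomes $Y$ does not reduce the required sample size.
3. Within a convex family, learning the context law in advance would not reduce it either.

The mixture design uses $\mathcal P$ only to set $M$ and $N$. Thus (c) gives a guarantee for each population in terms of its own capacity $M_P$.

Neither extra factor in the upper bounds can be dropped in general. Take $T=1$ and all deterministic rules on a set of contexts. Then $M(\varepsilon)\le2/\varepsilon$, while $N^*$ is of order $\varepsilon^{-2}\log(|\Pi|/\delta)$ for small $\varepsilon$; see [8, Section 3.1]. The additional factor $1/\varepsilon$ in (c) is also needed.

**Proposition 2.** *For every $\varepsilon\le1/64$ there are a class with $|\Pi|\le\varepsilon^{-2}$ and a family $\mathcal P$ such that $M(\varepsilon/4)\le16/\varepsilon$ and $N^*(\varepsilon,1/4)\ge c\,\varepsilon^{-3}$.*

## 6. Particular Classes and Designs

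In Sections 6.1 and 6.2, $\mathcal P$ is the family of all context laws.

### 6.1. Deterministic Rules

Let every $\pi\in\Pi$ be deterministic. Put $S(\tau)=1$ if $\pi(\tau)=1$ for some $\pi\in\Pi$, and $S(\tau)=0$ otherwise. For a partial trajectory $g$, define by backward recursion
$$S(g)=\max_x\{S(g,x,0)+S(g,x,1)\},\qquad S=S_T=S(\emptyset).$$
Thus $S$ is the largest number of distinct treatment sequences that the class can produce in one participant whose contexts respond to treatment. After history $g$ and context $x$, randomize with
$$\Pr(A_t=1\mid g,x)=\frac{S(g,x,1)}{S(g,x,0)+S(g,x,1)} .\tag{7}$$
These probabilities can be written in the protocol. In data compression, $S$ is the contextual Shtarkov sum and (7) is the normalized maximum likelihood rule [16, 17]. What is new here is their role in the design of a trial.

**Theorem 2.** *For a deterministic class, $M(\varepsilon)=S(1-\varepsilon)/\varepsilon$. If $S\ge2$ and $\varepsilon\le1/17$, then*
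$$\frac{S}{100\,\varepsilon^2}\log\frac1{4\delta}\ \le\ N^*\ \le\ \Big\lceil\frac{12\,S}{\varepsilon^2}\log\frac{3|\Pi|}{\delta}\Big\rceil .$$
*If moreover each rule is a fixed function of the current context and $S<2^T$, then*
$$N^*\le \frac{C\,S}{\varepsilon^2}\Big(\log^3S+\log\frac1\delta\Big),$$
*however large $\Pi$ is. Both upper bounds are attained by the design (7).*

For rules that are functions of the current context, this gives a dichotomy. Let $D$ be the Littlestone dimension [18] of the class, that is, the largest $t$ with $S_t=2^t$.

- If $D\ge T$, then $S=2^T$ and every successful trial is exponentially large.
- If $D<T$, the sequential Sauer lemma [19] gives $S\le\sum_{j\le D}\binom Tj$. The sample size is then $S/\varepsilon^2$, up to a power of $\log S$.

### 6.2. Logistic Rules

Consider the class used in [4],
$$\pi_\theta(1\mid x)=\operatorname{expit}\{\theta'z(x)\},\qquad\theta\in[-1,1]^d,$$
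at available contexts. Suppose that $\|z(x)\|_2\le1$ and that each coordinate vector equals $z(x)$ for some available $x$. Our design draws a parameter uniformly from $[-2,2]^d$ for each participant and follows the corresponding rule. The weights use the resulting mixture.

**Theorem 3.** *If $T>50d\log(8d)$ and $\varepsilon\le1/17$, then*
$$\frac1{100\varepsilon^2}\Big(\frac{T}{50d\log(8d)}\Big)^{d/2}\log\frac1{4\delta}\ \le\ N^*\ \le\ \Big\lceil\frac{48}{\varepsilon^2}\Big(\frac{4.4\,T}{d}\Big)^{d/2}\log\frac{3(T/\varepsilon)^d}{\delta}\Big\rceil .$$
*The upper bound is attained by the design just described. A successful trial with a constant randomization probability needs at least $c\,e^{T/50}\varepsilon^{-2}\log\{1/(4\delta)\}$ participants.*

For fixed $d$, the sample size is therefore $T^{d/2}/\varepsilon^2$ up to a logarithm. The exponential cost under constant randomization is caused by the design, and no choice of estimator removes it.

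### 6.3. Number of Cohorts

The designs of Section 4 enroll participants one at a time. Say that a trial has $R$ *cohorts* if its participants form $R$ successive groups, and each participant's randomization uses only that participant's history, the records of earlier groups, and external randomness. The design of [1] has one cohort, as do those of Sections 6.1 and 6.2.

**Theorem 4.**

*(a) Let $\mathcal P$ be compact and convex. A trial with $R=\lceil10\log(2|\Pi|/\delta)\rceil$ cohorts of $\lceil M(\varepsilon)/\varepsilon\rceil$ participants each can estimate all values to within $16\varepsilon$, with probability at least $1-\delta$.*

*(b) Let $k\ge2$ and $2^\ell\ge1024k$, and let $\mathcal P$ contain all context laws. There is a stochastic class with $T=\log_2|\Pi|=2k\ell$ such that $N^*(1/4,1/4)\le Ck^2\ell$. For this class, every trial with fewer than $k$ cohorts needs at least $2^{\ell-1}$ participants to succeed at $\varepsilon=\delta=1/4$.*

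Taking $\ell=k$ in (b) shows that adapting across participants can save an exponential factor for stochastic classes. By Theorem 2 it saves at most a logarithmic factor for deterministic ones. Taking $\ell=\lceil4\log_2k\rceil$ shows that a trial of nearly optimal size may need of order $\log|\Pi|/\log\log|\Pi|$ cohorts.

### 6.4. Delayed Effects That Wash Out

The sample sizes in [1] are small because each participant supplies many contrasts. This gain returns when the effects of past treatment fade.

Let $Y_{t+1}\in[0,1]$ be the proximal response to decision time $t$, and let $Y=T^{-1}\sum_tY_{t+1}$. Suppose the JITAIs are fixed, possibly stochastic, rules in the current context. Participants may differ through an unobserved type $\xi$.

We say that effects *wash out after $m$ steps* if the following holds for all $\xi$, all $\pi\in\Pi$ and all $t>m$. Given $\xi$ and any history through the response to time $t-m$, following $\pi$ at times $t-m+1,\dots,t$ gives $Y_{t+1}$ a mean within $\varepsilon/8$ of $E_\pi[Y_{t+1}\mid\xi]$. Let $N^*_m$ be the smallest size of a trial that reports a member of $\Pi$ and succeeds for all such populations.

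Call $\pi_1,\dots,\pi_K$ *separated* if there are a context law and disjoint sets of trajectories $E_1,\dots,E_K$ with $P_{\pi_j}(E_j)\ge3/4$ for all $j$.

**Theorem 5.** *Let $m$ be an even divisor of $T$ and let $\varepsilon\le1/40$. Suppose that some strategy for $m$ decision times has all weights at most $W$. Suppose also that $K\ge2$ members of $\Pi$ are separated in $m/2$ decision times. Then*
$$\frac c{\varepsilon^2}\Big(1+\frac{mK}{T}\Big)\log\frac1{4\delta}\ \le\ N_m^*\ \le\ \frac C{\varepsilon^2}\Big(1+\frac{mW}{T}\Big)\log\frac{|\Pi|}{\delta}.$$

For deterministic rules one may take $W=S_m$ and $K=S_{m/2}$. For logistic rules with fixed $d$, both are of order $m^{d/2}$. The design restarts the $m$-step strategy in successive blocks, in the manner of switchback experiments with burn-in [20]. When $m=T$ the washout condition is empty, so the theorem also gives lower bounds for averaged proximal responses under arbitrary delayed effects.

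**Table I.** Order of $\varepsilon^2$ times the required sample size. Logarithmic factors, including $\log|\Pi|$, and constants depending on $k$ or $d$ are omitted.

| Class of JITAIs | Arbitrary delayed effects | Washout after $m$ steps |
|---|---|---|
| $J$ deterministic rules, $2\le J\le m/2+1$ | $J$ | $1+mJ/T$ |
| Treat in at most $k$ of at least $T$ available contexts | $T^k$ | $1+m^{k+1}/T$ |
| Logistic, $d$ parameters | $T^{d/2}$ | $1+m^{1+d/2}/T$ |

### 6.5. Guidelines for Practice

First, the randomization should be built from the class of JITAIs. Consider comparing two deterministic rules that disagree in some context. Design (7) has weights at most 2. With the HeartSteps probability of $0.4$, Lemma 3 shows that the worst-case sample size is at least of order $2.5^{210}/\varepsilon^2$.

Second, tailoring is expensive unless effects wash out. Each added logistic parameter multiplies the sample size by a factor of order $\sqrt T$ in general, and by a factor of order at most $\sqrt m$ under washout.

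Third, longer follow-up reduces the number of participants until $T$ is about $mW$. Beyond that point, variation between participants dominates.

## 7. Discussion

We have given matching bounds, up to the factors stated in Theorem 1, on the size of a micro-randomized trial that is to choose a JITAI. They hold for every finite class and require no model for delayed effects.

Several limitations remain. For general stochastic classes the bounds differ by $\log|\Pi|$ and by a constant rescaling of $\varepsilon$, and we do not identify the exact logarithmic factor for each class. The minimax design solves a convex program whose size can be exponential in $T$. The mixture design, by contrast, only needs to evaluate the candidates along observed trajectories. Our constants are for the worst case and are likely to be conservative in applications. Finally, we do not characterize the sample size when the outcome as well as the context is assumed to be Markov, which is the setting of [7, 8].

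## Appendix A. Theoretical Results and Proofs

We use the minimax theorem in the following form. A continuous convex–concave function on a product of finite-dimensional compact convex sets has a saddle point. We write $\mathrm{kl}(p,p')$ for the Kullback–Leibler divergence between Bernoulli laws. Note that
$$\mathrm{kl}(p,p')\ge\mathrm{kl}(\tfrac12,1-\delta)\ge\tfrac12\log\frac1{4\delta}\qquad\text{if } p\le\tfrac12,\ p'\ge1-\delta .\tag{8}$$

### A.1. The intervals

**Lemma 1 (Exponential moments).** *If a participant follows $b$ and $w=\pi(\tau)/b(\tau)$, then*
$$E_b\Big[1+\frac{wY}M\Big]\le e^{V(\pi)/M},\qquad E_b\Big[1+\frac{w(1-Y)}M\Big]\le e^{(1-V(\pi))/M},$$
$$E_b\Big[\Big(1+\frac wM\Big)^{-1}\Big]=1-\frac{1-\varphi_M(\pi,b,P)}{M}.$$

*Proof.* Dropping the trajectories with $b(\tau)=0$ can only reduce a sum of nonnegative terms. Hence $E_b[wY]\le V(\pi)$ and $E_b[w(1-Y)]\le1-V(\pi)$, which gives the first two claims. For the third,
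$$1-E_b\Big[\Big(1+\frac wM\Big)^{-1}\Big]=\sum_{\pi(\tau)>0}P\,\frac{b\pi}{\pi+Mb}=\frac1M\sum_{\pi(\tau)>0}P\pi\Big(1-\frac{\pi}{\pi+Mb}\Big)=\frac{1-\varphi_M}{M}.\qquad\square$$

**Proof of Proposition 1.** Applying Lemma 1 to one participant after another gives $E\exp\{N(L(\pi)-V(\pi))/M\}\le1$. The same bound holds with $V(\pi)-U(\pi)$ in place of $L(\pi)-V(\pi)$. By Markov's inequality each endpoint fails with probability at most $e^{-N\lambda/M}=\delta/(3|\Pi|)$. This proves coverage.

For $x\ge0$ and $y\in[0,1]$ we have $(1+xy)(1+x(1-y))\ge1+x$. Therefore
$$U(\pi)-L(\pi)\le G(\pi):=1-\frac MN\sum_i\log\Big(1+\frac{w_i(\pi)}M\Big).\tag{9}$$
Let $Z_i=\sum_\pi\prod_{j\le i}(1+w_j(\pi)/M)^{-1}$, so that $Z_0=|\Pi|$. By (3), Lemma 1 and (4),
$$E[Z_i\mid\text{past}]=Z_{i-1}\sum_\pi\mu_i(\pi)\Big(1-\frac{1-\varphi_M(\pi,b_i,P)}M\Big)\le Z_{i-1}\,e^{-(1-\varepsilon/2)/M}.$$
So, with probability at least $1-\delta/3$,
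$$Z_N\le(3|\Pi|/\delta)\,e^{-N(1-\varepsilon/2)/M}.$$
Each term of $Z_N$ obeys the same bound, which says that $G(\pi)\le\varepsilon/2+\lambda$. Every interval then has length at most $\varepsilon/2+3\lambda\le\varepsilon$.

Finally, if $\hat\pi$ maximizes $L$, then for every $\pi$,
$$V(\pi)\le L(\pi)-\lambda+\varepsilon\le L(\hat\pi)-\lambda+\varepsilon\le V(\hat\pi)+\varepsilon.\qquad\square$$

### A.2. Lower bounds for arbitrary trials

The next lemma extends the usual change of measure for bandits [21].

**Lemma 2 (Hidden signal).** *Let $P\in\mathcal P$, let $\mu$ be a distribution on finitely many members of $\Pi$, and let $\Delta_\pi$ be functions of the trajectory with values in $[0,1]$. Suppose that for every strategy $q$,*

*(i) $\sum_\pi\mu(\pi)E_q[\Delta_\pi^2]\le v$;*

*(ii) $\mu\{\pi:\ E_q[\Delta_\pi]\ge E_\pi[\Delta_\pi]-4\varepsilon\}\le1/2$.*

*Then $N^*\ge(3/v)\log\{1/(4\delta)\}$, even if $P$ is known.*

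*Proof.* Consider a successful trial. Let $Q_\pi$ be the law of its data and report when the context law is $P$ and $Y$ is Bernoulli with mean $1/2+\Delta_\pi(\tau)/4$. Let $Q_0$ be the law when $Y$ is a fair coin. Only the outcomes contribute to the likelihood ratio. For $0\le\Delta\le1$,
$$\mathrm{kl}\big(\tfrac12,\tfrac12+\tfrac\Delta4\big)=-\tfrac12\log\big(1-\tfrac{\Delta^2}4\big)\le\tfrac{\Delta^2}6 .$$
Hence $\mathrm{KL}(Q_0\|Q_\pi)\le\frac16\sum_iE_{Q_0}[\Delta_\pi(\tau_i)^2]$.

Generate each participant's contexts and outcome from independent random variables. Under $Q_0$, fix the variables of all participants except $i$, and fix the trial's own randomness. Each treatment of participant $i$ is then a function of that participant's history. Averaging over what was fixed shows that $\tau_i$ has law $P_{q_i}$ for some strategy $q_i$. This holds however the participants are interleaved. By (i),
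$$\sum_\pi\mu(\pi)\,\mathrm{KL}(Q_0\|Q_\pi)\le Nv/6 .$$

The left side is the divergence between two joint laws of an index $\pi\sim\mu$ and the data. In the first, the data follow $Q_0$ independently of $\pi$. In the second, they follow $Q_\pi$. Consider the event $E_{\hat\pi}[\Delta_\pi]\ge E_\pi[\Delta_\pi]-4\varepsilon$. Its probability is at most $1/2$ under the first law, by (ii). Under the second it is the event $V(\hat\pi)\ge V(\pi)-\varepsilon$, which has probability at least $1-\delta$. Data processing and (8) give $Nv/6\ge\frac12\log\{1/(4\delta)\}$. $\square$

**Lemma 3 (Separated interventions).** *Suppose $K\ge2$ members of $\Pi$ are separated by sets $E_1,\dots,E_K$ under some $P\in\mathcal P$, and let $\varepsilon\le1/17$. Then*
$$N^*\ge\frac K{100\varepsilon^2}\log\frac1{4\delta}.$$
*A successful trial in which all participants independently follow one strategy $b$ needs*
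$$N\ge\frac{c}{\varepsilon^2P_b(E_1)}\log\frac1{4\delta}.$$

*Proof.* Apply Lemma 2 with $\mu$ uniform and $\Delta_{\pi_j}=17\varepsilon\,1_{E_j}$. Condition (i) holds with $v=289\varepsilon^2/K$. The inequality in (ii) forces $P_q(E_j)\ge3/4-4/17>1/2$, which is possible for at most one $j$. This proves the first claim.

For the second, let $Y$ be Bernoulli with mean $1/2\pm5\varepsilon$ on $E_1$, and let $Y=1/2$ elsewhere. Then $V(q)=1/2\pm5\varepsilon P_q(E_1)$. Comparison with $\pi_1$ and $\pi_2$ shows that success requires $P_{\hat\pi}(E_1)\ge0.55$ under the plus sign and $P_{\hat\pi}(E_1)\le0.45$ under the minus sign. The divergence between the two laws of the data is at most $CN\varepsilon^2P_b(E_1)$. Now apply (8). $\square$

### A.3. The sample size formulae

**Proof of Theorem 1(a).** The function $M\mapsto\min_b\max_\pi\varphi_M(\pi,b,P)$ is continuous and nonincreasing. It tends to $1$ as $M\to0$ and to $0$ as $M\to\infty$. So the minimum in (6) exists, and the inequality there is an equality at the minimum.

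Fix $P\in\mathcal P$ with $M:=M_P(8\varepsilon)\ge1/\varepsilon$. Let $(b,\mu)$ be a saddle point of $\sum_\pi\mu(\pi)\varphi_M(\pi,b,P)$. Its value is $8\varepsilon$, and $\varphi_M(\pi,b,P)=8\varepsilon$ for every $\pi$ in the support of $\mu$. Define
$$\Delta_\pi(\tau)=\frac{\pi(\tau)}{\pi(\tau)+Mb(\tau)},$$
with $\Delta_\pi(\tau)=0$ when $\pi(\tau)=0$. Then $E_\pi[\Delta_\pi]=8\varepsilon$ on the support of $\mu$.

Let $q$ be any strategy. Since $b$ is a minimizer, the derivative of the objective along $b+s(q-b)$ at $s=0$ is nonnegative. That is,
$$-M\sum_\pi\mu(\pi)\sum_\tau P(\tau)\{q(\tau)-b(\tau)\}\Delta_\pi(\tau)^2\ge0 .$$
Also $b\Delta_\pi^2\le\pi\Delta_\pi/M$ at every trajectory. Therefore
$$\sum_\pi\mu(\pi)E_q[\Delta_\pi^2]\le\sum_\pi\mu(\pi)E_b[\Delta_\pi^2]\le\frac1M\sum_\pi\mu(\pi)E_\pi[\Delta_\pi]=\frac{8\varepsilon}M .$$
This is condition (i) of Lemma 2 with $v=8\varepsilon/M$. By the inequalities of Markov and Jensen,
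$$\mu\{\pi:E_q[\Delta_\pi]\ge4\varepsilon\}\le\frac{v}{16\varepsilon^2}=\frac1{2M\varepsilon}\le\frac12 ,$$
which is condition (ii). Lemma 2 gives $N^*\ge\{3M/(8\varepsilon)\}\log\{1/(4\delta)\}$. Take the supremum over $P$. $\square$

**Proof of Theorem 1(b).** Let $M=M(\varepsilon/2)$. For any $\mu$, the minimax theorem gives
$$\min_b\max_{P\in\mathcal P}\sum_\pi\mu(\pi)\varphi_M(\pi,b,P)=\max_{P\in\mathcal P}\min_b\sum_\pi\mu(\pi)\varphi_M(\pi,b,P)\le\varepsilon/2 .$$
So the minimax design satisfies (4), and Proposition 1 applies. $\square$

**Proof of Theorem 1(c).** Put $\kappa=\varepsilon/4$, and run the mixture design with $M=M(\kappa)/\kappa$. For the true $P$, choose $b$ with $\max_\pi\varphi_{M(\kappa)}(\pi,b,P)\le\kappa$. Fix $\mu$ and write $\bar\pi=\sum_\pi\mu(\pi)\pi$.

On trajectories with $\bar\pi\ge\kappa b$,
$$\frac{\pi}{\pi+M\bar\pi}\le\frac{\pi}{\pi+M(\kappa)b}.$$
These trajectories therefore contribute at most $\kappa$ to $\sum_\pi\mu(\pi)\varphi_M(\pi,\bar\pi,P)$. The others contribute at most
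$$\sum_{\tau:\ \bar\pi<\kappa b}P(\tau)\bar\pi(\tau)\le\kappa .$$
So (4) holds, and Proposition 1 applies. $\square$

**Proof of Proposition 2.** Choose $p=2^{-k}\in[2\varepsilon,4\varepsilon)$ and $T=3k$. For a map $g:\{1,\dots,J\}\to\{0,1\}^k$, define $P_g$ as follows. The first context $x$ is uniform on $\{1,\dots,J\}$. The context at time $k+1$ is "open" if the first $k$ treatments spell $g(x)$, and "closed" otherwise. All other contexts are constant. Let $\mathcal P$ consist of all the $P_g$.

For $j\in\{0,1\}^{2k}$, the JITAI $\pi_j$ tosses $k$ fair coins. It then plays $j$ if the context is open, and zeros if it is closed. There are $p^{-2}$ such JITAIs.

Given $g$, let $b$ be the equal mixture of two strategies. One plays $g(x)$ followed by fair coins. The other plays $k$ fair coins followed by zeros. Under $\pi_j$, the weight is at most $2$ on closed trajectories. It is at most $2/p$ on open trajectories, which have probability $p$. So $\varphi_M\le E_{\pi_j}[w]/M\le4/M$, and $M(\varepsilon/4)\le16/\varepsilon$.

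Now draw $g$ and $j$ uniformly. Let $Y=1$ if the trajectory is open and ends in $j$, and $Y=0$ otherwise. Then $V(\pi_j)=p$. Suppose $N\le p^{-3}$, and compare the trial with a run in which every outcome is replaced by zero. That run is independent of $j$.

In that run, a participant whose first context is shared with nobody is open with probability $p$. For large $J$, the expected number of open participants is thus at most $2Np$. The two runs therefore differ with probability at most $2Np^3$.

The report of the modified run has expected value at most $p^2$. So its value reaches $p-\varepsilon\ge p/2$ with probability at most $2p\le1/8$. Success requires $3/4\le1/8+2Np^3$, which gives $N\ge c\varepsilon^{-3}$. $\square$

### A.4. Deterministic and logistic rules

**Proof of Theorem 2.** Each denominator in (7) is at most $S(g)$. Along a trajectory generated by a member of $\Pi$, the product of the probabilities (7) therefore telescopes to at least $1/S$. So all weights are at most $S$, and $\varphi_M\le S/(S+M)$. Formula (5) gives the first upper bound.

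Let $P$ always present a context that attains the maximum in the recursion. Under $P$ the class produces exactly $S$ trajectories, each with probability one under some member. These members are separated, so Lemma 3 gives the lower bound. Any strategy assigns probability at most $1/S$ to one of these trajectories, and the corresponding deficit is at least $S/(S+M)$. Hence $M(\varepsilon)=S(1-\varepsilon)/\varepsilon$.

For the last bound, put $s=\log_2S$. We need two facts.

*The VC dimension $d$ of the rules is at most $s$.* Presenting shattered contexts in turn gives $S\ge2^{\min(d,T)}$, and $S<2^T$.

*We have $S\ge\min(|\Pi|,T+1)$.* If $|\Pi|\ge2$, some context splits the class into nonempty parts $\Pi_0$ and $\Pi_1$. By induction on $T$,
$$S\ge\min(|\Pi_0|,T)+\min(|\Pi_1|,T)\ge\min(|\Pi|,T+1).$$

Let $b$ be the design (7), and put $f_\pi(\tau,y)=\pi(\tau)y/\{Sb(\tau)\}\in[0,1]$. Then $E_b f_\pi=V(\pi)/S\le1/S$. Let $v$ be the pseudo-dimension of the class $\{f_\pi\}$.

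If $|\Pi|\le S$, then $v\le s$. Otherwise $S\ge T+1$. The values of $f_\pi$ at $v$ points are determined by the values of the rule at $vT$ contexts. For $v\ge1$, Sauer's lemma gives
$$2^v\le(vT+1)^d\le(vS)^s .$$
So $v\le s(\log_2v+s)$. Since $\log_2v\le1.1\sqrt v$, it follows that $v\le3s^2$.

We now use the theorem of Li, Long and Srinivasan [22]. Consider a class of $[0,1]$-valued functions of pseudo-dimension $v$, and let $0<\alpha<1$ and $0<\nu\le1/2$. An independent sample of size
$$N\ge\frac C{\alpha^2\nu}\Big(v\log\frac1\nu+\log\frac1\delta\Big)$$
ensures, with probability at least $1-\delta$, that $|\hat Ef-Ef|\le\alpha(\hat Ef+Ef+\nu)$ for all $f$ in the class. Here $\hat E$ is the sample mean.

Take $\nu=1/S$ and $\alpha=\varepsilon/8$. Then
$$|S\hat Ef_\pi-V(\pi)|\le\frac{3\alpha}{1-\alpha}\le\frac\varepsilon2$$
for all $\pi$, and a maximizer of $\hat Ef_\pi$ succeeds. $\square$

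**Proof of Theorem 3.** The bound on the weights is a standard argument for Bayesian mixtures [23]. Write $z_t=z(x_t)$. The second derivative of a Bernoulli log-likelihood in its logit is at least $-1/4$, so
$$\log\pi_{\theta+u}(\tau)\ge\log\pi_\theta(\tau)+u'\nabla_\theta\log\pi_\theta(\tau)-\tfrac18\sum_t(z_t'u)^2 ,$$
where the sum is over available times. Let $u$ be uniform on $[-r,r]^d$ with $r=\sqrt{d/T}\le1$. Then $E(z_t'u)^2\le r^2/3$, and Jensen's inequality gives $E\pi_{\theta+u}(\tau)\ge e^{-d/24}\pi_\theta(\tau)$. The cube $\theta+[-r,r]^d$ has probability $(r/2)^d$ under the design. So all weights are at most
$$(2/r)^de^{d/24}\le(4.4T/d)^{d/2}.$$

The divergence between the trajectory laws of $\pi_\theta$ and $\pi_{\theta'}$ is at most $T\|\theta-\theta'\|_2^2/8$. By Pinsker's inequality, their values differ by at most $\sqrt T\|\theta-\theta'\|_2/4$. A grid of at most $(T/\varepsilon)^d$ parameters therefore approximates every value to within $\varepsilon/2$. Apply (5) to this grid with accuracy $\varepsilon/2$.

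For the lower bound, present each coordinate vector for $n=\lfloor T/d\rfloor$ consecutive times. Put $h=\sqrt{n\log(8d)/2}$. In each coordinate, choose treatment probabilities in $[0.27,0.73]$ spaced $3h/n$ apart. These are attainable with $|\theta_j|\le1$. The number of combinations is
$$K\ge\Big(\frac{0.46\,n}{3h}\Big)^d\ge\Big(\frac{T}{50d\log(8d)}\Big)^{d/2}>1 .$$
For each combination, consider the event that all $d$ treatment counts lie within $h$ of their means. These events are disjoint. By Hoeffding's inequality, each has probability at least $1-2de^{-2h^2/n}=3/4$ under its own rule. Lemma 3 applies.

For the last claim, present the first coordinate vector throughout. The rules with $\theta_1=\pm1$ are separated by the events that the treated fraction is at least $0.6$ and at most $0.4$. Under any constant randomization probability, one of these events has probability at most $e^{-T/50}$, by Hoeffding's inequality. Apply the second part of Lemma 3. $\square$

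### A.5. Cohorts

**Proof of Theorem 4(a).** We use the device of doubling weights [24]. Let $M=M(\varepsilon)$ and $n=\lceil M/\varepsilon\rceil$. Compute $L_r,U_r,G_r$ as in Section 4 and (9), using only the $n$ participants of cohort $r$. Say that cohort $r$ *flags* $\pi$ if $G_r(\pi)>24\varepsilon$. Say that it *misses* $\pi$ if $V(\pi)\notin[L_r(\pi)-4\varepsilon,\,U_r(\pi)+4\varepsilon]$.

Let $F_r(\pi)$ count the flags in the first $r$ cohorts. Cohort $r$ follows the minimax strategy $b_r$ for the distribution $\mu_r\propto2^{F_{r-1}}$. As in the proof of Theorem 1(b),
$$\sum_\pi\mu_r(\pi)\varphi_M(\pi,b_r,P)\le\varepsilon .$$

Condition on the earlier cohorts. By Lemma 1 and Markov's inequality, a miss has probability at most $2e^{-4}<0.07$. In the same way,
$$\Pr\{G_r(\pi)>\varphi_M(\pi,b_r,P)+4\varepsilon\}\le e^{-4}.$$
Also $\mu_r\{\varphi_M>20\varepsilon\}\le1/20$. So the expected $\mu_r$-mass of flagged JITAIs is less than $0.07$.

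It follows that $E\sum_\pi2^{F_R(\pi)}\le|\Pi|\,1.07^R$. The same bound holds with misses in place of flags. Since $1.07\cdot2^{-1/4}<0.9$, the probability that some $\pi$ has at least $R/4$ flags or at least $R/4$ misses is at most $2|\Pi|\,0.9^R\le\delta$.

Otherwise, for each $\pi$, more than half of the cohorts neither flag nor miss it. By (9), the midpoint $\{L_r(\pi)+U_r(\pi)\}/2$ of each such cohort is within $16\varepsilon$ of $V(\pi)$. So is the median of the $R$ midpoints. $\square$

**Proof of Theorem 4(b).** Keys hidden behind contexts appear in the lower bounds of [7, 8], and [8] uses lines in a finite plane for a different purpose.

*The class.* Identify strings of $\ell$ treatments with the field $\mathbb F$ of $2^\ell$ elements, and let contexts take values in $\mathbb F$. Divide time into $k$ levels of length $2\ell$. At level $i$, the first $\ell$ treatments spell $u_i$, the next context is $y_i$, and the last $\ell$ treatments spell $v_i$.

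Let $\theta=(\theta_1,\dots,\theta_k)$ with $\theta_i=(\alpha_i,\beta_i)\in\mathbb F^2$. Level $i$ *matches* if $y_i=\alpha_i+\beta_iu_i$. The JITAI $\pi_\theta$ plays $v_i=\beta_i$ if levels $1,\dots,i$ all match. Every other treatment is a fair coin. For a prefix $\sigma=(\theta_1,\dots,\theta_j)$, let $\pi_\sigma$ do the same through level $j$ and toss fair coins afterwards.

*The capacity is small.* Fix any $P$. Let $p(\sigma)$ be the probability under $\pi_\sigma$ that its $j$ levels all match, with $p(\emptyset)=1$. Call $\sigma$ *heavy* if $p(\sigma)\ge1/16$.

For a child $\sigma'$ of $\sigma$, the number $p(\sigma')$ is also the probability under $\pi_\sigma$ that all $j+1$ levels of $\sigma'$ match. In particular, the parent of a heavy prefix is heavy. Two distinct lines agree in at most one point, and $u_{j+1}$ is uniform given the past. So the matching events of two children intersect with probability at most $2^{-\ell}p(\sigma)$. By Bonferroni's inequality, any $r$ children satisfy
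$$\sum p(\sigma')\le p(\sigma)\big(1+r^22^{-\ell-1}\big).$$

There cannot be 32 heavy children, since that would give $2\le1+1/(2k)$. The heavy children therefore have total mass at most $p(\sigma)\{1+1/(2k)\}$. So the heavy prefixes of each length have total mass less than $2$, and there are at most $33k$ heavy prefixes in all.

Let $b$ be the uniform mixture of their strategies. Given $\theta$, let $\sigma$ be its longest heavy prefix. Then $\pi_\theta(\tau)=\pi_\sigma(\tau)\le33k\,b(\tau)$, unless the levels of $\theta$ match through one level beyond $\sigma$. That event has probability less than $1/16$ under $\pi_\theta$. Thus $\varphi_M\le1/16+33k/M$, and $M(1/8)\le528k$. Theorem 1(b) gives $N^*(1/4,1/4)\le Ck^2\ell$.

*Few cohorts fail.* Draw $\theta$ uniformly. The population shows $y_i=\alpha_i+\beta_iu_i$ if $v_j=\beta_j$ for all $j<i$, and $y_i=0$ otherwise. All other contexts are $0$. The outcome is $1$ if $v_i=\beta_i$ for all $i$, and $0$ otherwise. Then $V(\pi_\theta)=1$.

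Consider a trial with at most $k-1$ cohorts. Compare it with a modified run in which participants of cohort $r$ are shown $y_i=0$ for all $i>r$, and have $Y=0$. In the modified run, the cohorts before $r$ are independent of $\theta_r,\dots,\theta_k$. When a participant in cohort $r$ chooses $v_r$, the only information about $\theta_r$ is the single value $y_r$. Since $\alpha_r$ is uniform, this value is independent of $\beta_r$. So $v_r=\beta_r$ with probability $2^{-\ell}$.

The two runs agree unless this happens for some participant. They therefore differ with probability at most $N2^{-\ell}$. The report of the modified run is independent of $\theta_k$, so by the same argument its expected value is at most $2^{-\ell}$. Hence $EV(\hat\pi)\le(N+1)2^{-\ell}$ in the actual trial. Success requires $EV(\hat\pi)\ge9/16$, which gives $N\ge2^{\ell-1}$. $\square$

### A.6. Washout

**Proof of Theorem 5.** *Upper bound.* Let $B=T/m$. For each participant draw $J$ uniformly from $\{1,\dots,m\}$, and form blocks ending at times $J,J+m,\dots,J+(B-1)m$. Restart the $m$-step strategy in each block. The first block may be shorter. Its weights are still at most $W$, as one sees by summing $\pi(\tau)\le Wb(\tau)$ over the remaining treatments.

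Estimate $V(\pi)$ by the average over all $NB$ blocks of $wY_{t+1}$, where $w$ is the weight of the block and $t$ is its last time. Condition on the types, the phases $J$ and the preceding blocks. Each term lies in $[0,W]$ and has conditional second moment at most $W$. Its conditional mean is within $\varepsilon/8$ of $E_\pi[Y_{t+1}\mid\xi]$.

Freedman's inequality [25] states that an average of $n$ martingale differences, bounded by $W$ and with conditional variances at most $W$, exceeds $s$ in absolute value with probability at most $2\exp[-ns^2/\{2W(1+s/3)\}]$. So the estimator is within $\varepsilon/8$ of the average of the conditional means, except with probability $2e^{-cNB\varepsilon^2/W}$.

For each participant, average $E_\pi[Y_{t+1}\mid\xi]$ over the ends of the blocks. These averages are independent, lie in $[0,1]$ and have mean $V(\pi)$. By Hoeffding's inequality their mean is within $\varepsilon/8$ of $V(\pi)$, except with probability $2e^{-cN\varepsilon^2}$. The total error is at most $3\varepsilon/8$. A union bound over $\Pi$ shows that maximizing the estimator succeeds with the stated sample size.

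*Lower bound.* Divide time into $B$ consecutive blocks of length $m$. In the first half of each block, contexts follow the separating law, started afresh, and responses are zero. In the second half, the context is constant and all responses equal one random variable.

First let the law of this variable depend only on the trajectory in the first half of the same block, independently across blocks. Washout then holds exactly. Each JITAI has half of its value in the corresponding problem with $m/2$ decision times. A successful trial solves that problem to accuracy $2\varepsilon$ using $NB$ participants. Lemma 3 gives
$$NB\ge\frac K{400\varepsilon^2}\log\frac1{4\delta}.$$

Next let the type $\xi$ be Bernoulli with mean $1/2\pm10\varepsilon$. Let the responses in the second half equal $\xi$ if the first half lies in $E_1$, and $1/2$ otherwise. Washout again holds exactly, and $V(\pi)=1/4\pm5\varepsilon P_\pi(E_1)$. As in Lemma 3, a successful trial must identify the sign. Each participant reveals at most $\xi$, so the divergence between the two laws of the data is at most $CN\varepsilon^2$. By (8), $N\ge c\varepsilon^{-2}\log\{1/(4\delta)\}$. Averaging the two lower bounds completes the proof. $\square$
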